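\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{times}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\SP}{\mathbf{SP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wb}{\overline{w}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Strategy-proof Market Segmentation with\\ Arbitrary Valuations and Switching Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consumers who can move between market segments limit what a monopolist gains from price discrimination. Kuang, Li, Liu, and Yu (2026) characterize the resulting welfare outcomes when there are finitely many valuations and moving is free. We remove both assumptions. With free movement, their characterization holds for every distribution with a finite mean, which answers their open question on continuous valuations. For every switching cost, the attainable outcomes coincide with an explicit union of trapezoids outside a single line segment, on which the producer earns exactly the uniform monopoly profit and consumers get less than under uniform pricing. This exception cannot be removed. The attainable set need not be closed, and for finite distributions membership is NP-hard on that line segment, although it is decidable in polynomial time everywhere else.
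\end{abstract}

\section{Introduction}

A consumer who dislikes the price quoted to her can often obtain another by opening a new account or disguising her location. \citet*{KLLY}, henceforth KLLY, show that this option protects consumers remarkably well. They call a segmentation \emph{strategy-proof} if no consumer gains by changing segments, given that the producer reprices the segment she enters. Their main theorem says that such segmentations give the producer exactly the uniform monopoly profit, and give consumers any surplus between the uniform monopoly level and the buyer-optimal level.

The theorem rests on two assumptions. The first is that there are finitely many valuations. KLLY suggest that the price jumps which deter entry may disappear for continuous distributions, and they leave that case open. The second is that switching is free. For positive costs, they observe that the attainable set grows with the cost, and they compute it in one example with three valuations. \emph{How much protection does mobility provide for a general distribution and a general cost?}

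Our main result answers this question for every distribution with a finite mean and every cost $c\ge0$. When $c=0$, the characterization of KLLY holds unchanged. When $c>0$, outcomes are organized by the highest price $b$ in the segmentation. Let $\Pi(b)$ be the largest profit from a segmentation whose prices are at most $b$, ignoring consumers' incentives. Consumer surplus is at least the total gains from trade minus $\Pi(b)$. Profit is at most $\Pi(b)$ minus the total valuation of the consumers below $b-c$. These two bounds cut a trapezoid out of the surplus triangle, and we show that all of it is attainable, except possibly part of its bottom edge. The function $\Pi$ is given by a scalar integral equation, and often in closed form.

The construction has two layers. We first give each segment an optimal price in $[b-c,b]$, called its \emph{anchor}, which deters entry by high-valuation consumers. We then place the remaining consumers. In \emph{discount markets} they are arranged on nested supports, so that any entrant tips the price up far enough to cancel her gain. In the other markets they are spread so that no low price is optimal. Varying the share of discount markets gives every level of consumer surplus in the trapezoid.

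One would like the characterization to include the whole bottom edge, but it does not. At exactly the uniform monopoly profit, the uniform monopoly price is optimal in every segment, and an entrant can tip a higher price \emph{down} to it. Our second theorem shows that attainability is then NP-hard.

Two lines of research are closest to ours. The first concerns the welfare limits of segmentation. \citet*{BBM} establish the surplus triangle, for finite and for continuous valuations, and introduce the extremal markets and the greedy procedure on which our discount markets are modeled. For finitely many valuations, \citet*{MSX} show that the outcomes with all prices in a prescribed interval form a smaller triangle. Their triangle for $[b-c,b]$ is the lower left corner of our trapezoid, and one of their algorithms already passes from a seller-favoring phase to a buyer-favoring phase. Their consumers cannot move. Here the interval is endogenous, prices may lie far below it, and the difficulty is to deter entry.

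The second line concerns consumers who shape the segmentation themselves. \citet*{ALV} let them disclose evidence. \citet{HS} let them form coalitions, and characterize stability by efficiency and a saturation property under which entry raises the price. From KLLY we take the solution concept, the use of the producer's indifference as a deterrent, and the idea of interpolating by merging high-priced markets.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:result} states and proves the characterization. Section~\ref{sec:disc} treats the number of segments and the bottom edge. The longer proofs are in the Appendix.

\section{Model}\label{sec:model}

A monopolist with zero marginal cost faces a unit mass of unit-demand consumers. Their valuations have an arbitrary distribution $F$ on $(0,\infty)$ with finite mean $\wb$. A \emph{market} is a nonzero finite measure $X$ on $(0,\infty)$ with a finite first moment. Its demand and revenue are $D_X(p)=X([p,\infty))$ and $R_X(p)=pD_X(p)$. We drop the subscript when $X=F$, and write $\delta_v$ for a unit mass at $v$.

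\paragraph{Timeline.} Consumers choose segments. The producer then sees the distribution of valuations in each segment and prices it. Finally, a consumer buys if her valuation is at least her price.

\paragraph{Prices and Segmentations.} The function $R_X$ is upper semicontinuous and tends to zero at $0$ and at $\infty$. Its set of maximizers $\Phi(X)$, the \emph{optimal prices}, is therefore nonempty and compact. If $p\in\Phi(X)$, then $X([p,p+\zeta))>0$ for all $\zeta>0$, since otherwise $p+\zeta$ would earn more.

A \emph{segmentation} is a measurable family of markets $X_t$ and prices $p_t\in\Phi(X_t)$, indexed by a standard Borel space with a finite measure $\lambda$, such that $\int X_t\,\lambda(dt)=F$. A finite index set gives the segmentations of KLLY. Statements about almost all consumers refer to the measure $\lambda(dt)X_t(dv)$.

\paragraph{Payoffs.} Producer and consumer surplus are
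\[
\pi=\int R_{X_t}(p_t)\,\lambda(dt),\qquad u=\iint (v-p_t)^+X_t(dv)\,\lambda(dt).
\]
Let $v^*=\max\Phi(F)$, $\pi^*=R(v^*)$, and $u^*=\int(v-v^*)^+dF$. The uniform monopoly price need not be unique. Every segmentation satisfies $\pi+u\le\wb$. It also satisfies $\pi\ge\pi^*$, with equality if and only if $v^*$ is optimal in almost every segment.

\paragraph{Solution Concept.} KLLY represent an individual by an arbitrarily small positive mass of consumers with a common valuation. Her entry turns a market $X$ into $X+\varepsilon\delta_v$. We take this effect as the definition of entry, because it is meaningful whether or not $F$ has an atom at $v$. Fix a switching cost $c\in[0,\infty)$.

\begin{definition}
A consumer with valuation $v$ in segment $s$ has a \textbf{profitable deviation} to segment $t\ne s$ if, for arbitrarily small $\varepsilon>0$, the price $p^\varepsilon\in\Phi(X_t+\varepsilon\delta_v)$ chosen by the producer satisfies $(v-p^\varepsilon)^+-c>(v-p_s)^+$.
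\end{definition}

\begin{definition}
A segmentation is \textbf{strategy-proof} if, for every segment $t$, almost no consumer has a profitable deviation to $t$. The set of outcomes $(\pi,u)$ of strategy-proof segmentations is denoted by $\SP(c)$.
\end{definition}

Empty segments can be ignored, because a lone entrant is charged her valuation. Lemma~\ref{lem:entry} shows that the producer's tie-breaking after entry is irrelevant. Section~\ref{sec:number} shows that, for finitely many valuations, Theorem~\ref{thm:main} also holds under the exact definitions of KLLY.

\section{The Main Result and the Proof}\label{sec:result}

Let $L(x)=\int_{\{v<x\}}v\,dF$ be the total valuation of the consumers below $x$. For $b>0$, let $\Pi(b)$ be the supremum of $\pi$ over all segmentations, strategy-proof or not, whose prices are at most $b$. Set $\Pi(b)=-\infty$ if there is none. Define
\[
\T_b(c)=\bigl\{(\pi,u):\ \pi^*\le\pi\le\Pi(b)-L(b-c),\quad \wb-\Pi(b)\le u\le\wb-\pi\bigr\},
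\]
and let $\T(c)=\bigcup_{b>0}\T_b(c)$ and $\E=\{\pi^*\}\times[0,u^*)$.

\begin{theorem}\label{thm:main}
Let $F$ be any distribution with a finite mean.
\begin{enumerate}
\item[(i)] $\SP(0)=\{\pi^*\}\times[u^*,\wb-\pi^*]$. When $c=0$, almost every consumer in a strategy-proof segmentation is at least as well off as under the uniform price $v^*$.
\item[(ii)] For every $c\ge0$,
\[
\T(c)\setminus\E\ \subseteq\ \SP(c)\ \subseteq\ \T(c).
\]
Moreover, $\T_b(c)\subseteq\SP(c)$ whenever $b-c\le\min\Phi(F)$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:cap} computes $\Pi$ in general. A useful special case is
\begin{equation}\label{eq:closed}
\Pi(b)\le\int\min\{v,b\}\,dF,\quad\text{with equality if }R(y)\le R(b)\text{ for all }y\ge b.
\end{equation}
For the equality, pool the valuations of at least $b$ at the price $b$, and give each lower valuation its own market.

The uniform distribution on $(0,1]$ illustrates both parts. Here $v^*=\frac12$, $\pi^*=\frac14$, and $u^*=\frac18$. For $t\in(0,\frac14)$, let market $t$ have density $v^{-2}$ on $[\sqrt t,\frac12]$ and density $4$ on $(\frac12,1]$. These markets integrate to $F$. Every price in $[\sqrt t,\frac12]$ is optimal in market $t$, and charging $\sqrt t$ serves everyone. An entrant with valuation $v>\sqrt t$ makes the price jump to at least $\min\{v,\frac12\}$, so she gains nothing. Price jumps therefore survive the passage to continuous valuations.

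Now let $0<c\le1$. By \eqref{eq:closed}, for $b\in[\frac12,1]$ the two bounds that depend on $b$ are
\[
u\ge\tfrac12(1-b)^2,\qquad \pi\le\tfrac12-\tfrac12(1-b)^2-\tfrac12\bigl((b-c)^+\bigr)^2,
\]
and other values of $b$ add nothing. Figure~\ref{fig:uniform} shows the union. The largest profit is $\frac14+\frac c2-\frac{c^2}4$. The infimum of consumer surplus is $\frac18\bigl((1-c-\sqrt{2c-c^2})^+\bigr)^2$. Thus the producer's gain is at most of order $c$, while the consumers' loss can be of order $\sqrt c$.\footnote{As in \citet{AY}, the asymmetry arises because revenue is flat at its maximum.} At $c=0.01$, profit rises by at most $2\%$, but consumer surplus can fall by almost $28\%$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=26cm,y=17cm]
\fill[blue!20] (0.25,0.25)--(0.1806,0.3194)--plot[domain=0.575:0.8384,samples=40] ({(1-\x)*(1-\x)/2},{0.5-(1-\x)*(1-\x)/2-(\x-0.15)*(\x-0.15)/2})--cycle;
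\draw[thick] (0,0.25)--(0,0.5)--(0.25,0.25);
\draw[thick,dashed] (0,0.25)--(0.125,0.25);
\draw[line width=2pt,red] (0.125,0.25)--(0.25,0.25);
\node[left] at (0,0.25) {$\pi=\pi^*$};
\node[left] at (0,0.5) {$\pi=\wb$};
\node[below] at (0.055,0.25) {$\E$};
\node[below] at (0.125,0.25) {$u=u^*$};
\node[below,red] at (0.2,0.25) {$\SP(0)$};
\node at (0.12,0.285) {$\T(c)$};
\end{tikzpicture}
\caption{Uniform Valuations with $c=0.15$}\label{fig:uniform}
\end{figure}

\subsection*{Proof for Necessity}

We begin with an exact test for a profitable deviation. It takes the place of the indifference condition of KLLY.

\begin{lemma}\label{lem:entry}
A consumer with valuation $v$ in segment $s$ has a profitable deviation to $t\neq s$ if and only if $\Phi(X_t)$ meets $(0,v]$ but does not meet $[\min\{v,p_s\}-c,\,v]$.
\end{lemma}

\begin{proof}
Let $r=\max R_{X_t}$. Entry adds $\varepsilon p$ to the revenue at each price $p\le v$, and nothing at higher prices. If $\Phi(X_t)$ does not meet $(0,v]$, then $\sup_{p\le v}R_{X_t}(p)<r$. For small $\varepsilon$ the new price exceeds $v$, and the entrant gets nothing.

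Otherwise let $q=\max(\Phi(X_t)\cap(0,v])$. After entry, $q$ earns $r+\varepsilon q$, which is more than any price outside $[q,v]$ earns. Hence $p^\varepsilon\in[q,v]$ and $R_{X_t}(p^\varepsilon)\ge r-\varepsilon v$. By upper semicontinuity, $p^\varepsilon\to q$ as $\varepsilon\to0$. The deviation is therefore profitable exactly when $v-q-c>(v-p_s)^+$, that is, when $q<\min\{v,p_s\}-c$.
\end{proof}

\begin{lemma}\label{lem:window}
In a strategy-proof segmentation, $b=\operatorname{ess\,sup}_t p_t$ is finite, and almost every segment has an optimal price in $[b-c,b]$.
\end{lemma}

\begin{proof}
If $b=\infty$, fix any $t$. The buyers who pay more than $\max\Phi(X_t)+c$ have positive mass, and by Lemma~\ref{lem:entry} they profit from moving to $t$. So $b<\infty$.

Suppose that $p_t\le b$ and $\Phi(X_t)$ does not meet $[b-c,b]$. By compactness, it does not meet $[b-c-\zeta,b+\zeta]$ for some $\zeta>0$. In particular, $p_t<b-\zeta$. The consumers with $p_s\in(b-\zeta,b]$ and $v\in[p_s,p_s+\zeta)$ have positive mass and lie outside $t$. By Lemma~\ref{lem:entry} they profit from moving to $t$, a contradiction.
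\end{proof}

Take a strategy-proof segmentation, let $b$ be as in Lemma~\ref{lem:window}, and discard the exceptional null set of segments. Removing non-buyers from a segment keeps its price optimal. The removed consumers can be placed in markets with a single valuation, where each pays her valuation, which is below $b$. We use this operation twice.

\begin{itemize}
\item \textbf{Consumer surplus.} Remove all non-buyers. Everyone is then served and $u$ is unchanged, so profit is $\wb-u$. Hence $\wb-u\le\Pi(b)$.
\item \textbf{Producer surplus.} First move each segment to its largest optimal price in $[b-c,b]$, which leaves $\pi$ unchanged.\footnote{This price is measurable in $t$. Since $R_{X_t}$ is left-continuous, its maximum on $[x,b]$ is its supremum over $x$ and the rationals in $[x,b]$.} Then remove the consumers with $v<b-c$. Hence $\pi+L(b-c)\le\Pi(b)$.
\end{itemize}
This proves $\SP(c)\subseteq\T(c)$. If $c=0$, then $b$ is optimal in almost every segment, so $\pi=R(b)\le\pi^*\le\pi$. Thus $\pi=\pi^*$ and $b\le v^*$. Almost nobody faces a price above $v^*$, and $u\ge u^*$.

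\subsection*{Proof for Sufficiency}

We need two tools. The greedy procedure of \citet{BBM} exhausts one valuation at a time, so it cannot be run as it stands on a general distribution. The first tool replaces it by a formula. It also allows market $t$ to start with a mass $\mu(t)$ of consumers whose valuations are at least $a$. Markets are scaled to have revenue one, so that the index $t$ measures cumulative revenue.

\begin{lemma}\label{lem:fill}
Let $a\in(0,\infty]$ and $J=\{x\in(0,\infty):x\le a\}$. Let $G$ be a finite measure on $J$, let $r>0$, and let $\mu:(0,r)\to[0,1/a]$ be nonincreasing. Suppose that
\[
\int_0^r\mu(t)\,dt+D_G(x)\le r/x\qquad\text{for all }x\in J.
\]
Then there are finite measures $G_t$ on $J$ and relatively closed sets $S_t\subseteq J$, for $t\in(0,r)$, such that $\int_0^rG_t\,dt=G$, $\supp G_t\subseteq S_t$, $S_s\subseteq S_t$ for $s>t$, and
\[
\mu(t)+D_{G_t}(x)\le1/x\quad\text{for all }x\in J,\text{ with equality exactly on }S_t.
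\]
If $a=\infty$, then also $\int_0^tD_{G_s}(x)\,ds=D_G(x)-\sup_{y\ge x}\{D_G(y)-t/y\}$ for $t\le r$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:fill}.
\end{proof}

The second tool computes $\Pi(b)$. With $\sup\emptyset=0$, define
\[
P(z)=\sup\{x>0:D(x)\ge z\},\qquad \Delta(t)=\sup_{y\ge b}\{D(y)-t/y\}.
\]
Here $P$ is inverse demand, and $\Delta(t)$ is the mass of consumers with $v\ge b$ who cannot fit into markets with total revenue $t$. With $1/0=\infty$, consider the equation
\begin{equation}\label{eq:rho}
\rho(t)=\min\Bigl\{b,\ P\Bigl(\Delta(t)+\int_0^t\frac{ds}{\rho(s)}\Bigr)\Bigr\},\qquad t>0.
\end{equation}

\begin{lemma}\label{lem:cap}
Equation~\eqref{eq:rho} has a greatest nonincreasing solution $\rho:(0,\infty)\to[0,b]$. Let $\ell=\sup\{t:\rho(t)>0\}$. If $\ell<\pi^*$, then $\Pi(b)=-\infty$. Otherwise $\Pi(b)=\ell$, and $F=\int_0^\ell U_t\,dt$ for markets $U_t$ with the following properties. The price $\rho(t)$ is optimal in $U_t$, serves all of $U_t$, and earns revenue one. For $t>\pi^*$, the market $U_t$ contains only the valuation $\rho(t)$.
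\end{lemma}

\begin{proof}
See Appendix~\ref{app:cap}.
\end{proof}

Fix $(\pi,u)\in\T_b(c)$. Then $\Pi(b)=\ell\ge\pi\ge\pi^*$, and the markets $U_t$ are available.

\paragraph{Step 1: Anchors.} Keep the markets $U_t$ with $t<\pi$, in reverse order, and dissolve the rest:
\[
Y_t=U_{\pi-t},\quad \alpha_t=\rho(\pi-t)\quad(0<t<\pi),\qquad a=\inf_t\alpha_t,\qquad G=\int_\pi^\ell U_t\,dt.
\]
The anchor $\alpha_t$ is nondecreasing, and $Y_t$ has mass $1/\alpha_t$. The measure $G$ lives on $(0,a]$ and has total valuation $\ell-\pi\ge L(b-c)$. If $a<b-c$, then all of $G$ lies below $b-c$, and so does a positive part of $Y_t$ for every small $t$. This would give $L(b-c)>\ell-\pi$. Hence
\begin{equation}\label{eq:anchor}
b-c\le a\le\alpha_t\le b.
\end{equation}
The dissolved markets gave consumers nothing. So the markets $Y_t$ at the prices $\alpha_t$ yield consumer surplus $\wb-\Pi(b)$.

If $a=0$, then $G=0$, $\pi=\ell$, $u=\wb-\pi$, and $b\le c$. Nobody can gain more than $c$, so the segmentation $(Y_t,\alpha_t)$ attains $(\pi,u)$ and is strategy-proof. From now on let $a>0$.

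\paragraph{Step 2: Discount markets.} For $x\le a$ we have $\int_0^\pi dt/\alpha_t+D_G(x)=D(x)\le\pi/x$. Apply Lemma~\ref{lem:fill} with $r=\pi$ and $\mu(t)=1/\alpha_t$, and put $X_t=Y_t+G_t$. This market has maximal revenue one, $\alpha_t\in\Phi(X_t)$, and $\Phi(X_t)\cap(0,a]=S_t$. Its lowest optimal price is
\[
\beta_t=\min(S_t\cup\{\alpha_t\}),
\]
which serves all of $X_t$ and is nondecreasing in $t$. Because the sets $S_t$ are nested, for $x\le a$ and $0\le\tau<\tau'\le\pi$ we have
\begin{equation}\label{eq:tie}
\int_\tau^{\tau'}R_{X_t}(x)\,dt=\tau'-\tau\quad\Longrightarrow\quad x\in S_t\text{ for all }t<\tau'.
\end{equation}

\paragraph{Step 3: Ordinary markets.} Fix a cutoff $\tau\in[0,\pi)$. Markets beyond the cutoff will charge their anchors. We cannot use $X_t$ for this, because an entrant might tip its price down to a point of $S_t$. We therefore redistribute the low valuations.

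Let $g_t=1/a-1/\alpha_t\ge0$. Let $\bar g$ and $\bar G$ be the averages of $g_t$ and $G_t$ over $(\tau,\pi)$. Averaging the inequality in Lemma~\ref{lem:fill} gives
\begin{equation}\label{eq:avg}
D_{\bar G}(x)-\bar g\le 1/x-1/a\qquad(x\le a).
\end{equation}
Write $\bar G=G^{\rm hi}+G^{\rm lo}$, where the two parts have demands $\min\{D_{\bar G},\bar g\}$ and $(D_{\bar G}-\bar g)^+$. For $t\ge\tau$, put
\[
Z_t=Y_t+(g_t/\bar g)\,G^{\rm hi}+G^{\rm lo},
\]
omitting the middle term if $\bar g=0$. Then $\int_\tau^\pi Z_t\,dt=\int_\tau^\pi X_t\,dt$, and for $x\le a$,
\[
D_{Z_t}(x)\le 1/a+(D_{\bar G}(x)-\bar g)^+\le1/x.
\]
So $\alpha_t$ is optimal in $Z_t$, with revenue one. If a price $x<a$ is also optimal, then \eqref{eq:avg} holds with equality at $x$. By \eqref{eq:tie}, $x$ then lies in every $S_t$, and $R(x)=\pi$. Therefore
\begin{equation}\label{eq:nolow}
x\in\Phi(Z_t),\ x<a\quad\Longrightarrow\quad\pi=\pi^*\text{ and }x\in\Phi(F).
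\end{equation}

\paragraph{Step 4: Surplus and incentives.} For $\tau\in[0,\pi]$, let $\mathcal P^\tau$ consist of the markets $X_t$ at the prices $\beta_t$ for $t<\tau$, and the markets $Z_t$ at the prices $\alpha_t$ for $t\ge\tau$. Its profit is $\pi$. Consumer surplus in $Z_t$ is the same as in $Y_t$, so total consumer surplus is continuous in $\tau$. It equals $\wb-\Pi(b)$ at $\tau=0$ and $\wb-\pi$ at $\tau=\pi$. Choose $\tau$ so that it equals $u$.

Consider entry into a discount market $t<\tau$ by a consumer whose valuation $v$ lies in the support of segment $s$. Put $y=\min\{v,p_s\}$. If $s<t$, then $y\le\beta_s\le\min\Phi(X_t)$, so she cannot gain. If $s>t$, we claim that
\begin{equation}\label{eq:cases}
y\in S_t\quad\text{or}\quad y=\alpha_s.
\end{equation}
For $s<\tau$, this holds because $y=\beta_s\in S_s\cup\{\alpha_s\}$. For $s\ge\tau$, it holds because either $v\ge\alpha_s$ or $v\in\supp\bar G\subseteq S_t$. In the first case of \eqref{eq:cases}, $y$ is optimal in $X_t$. In the second, the optimal price $\alpha_t$ lies in $[y-c,y]$, by \eqref{eq:anchor} and the monotonicity of the anchors. In both cases Lemma~\ref{lem:entry} rules out a profitable deviation.

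Next consider entry into an ordinary market. If $\pi>\pi^*$ or $b-c\le\min\Phi(F)$, then by \eqref{eq:anchor} and \eqref{eq:nolow} all its optimal prices are at least $b-c$. No consumer faces a price above $b$, so entry is not profitable. Under either hypothesis, $\mathcal P^\tau$ is strategy-proof.

\paragraph{Step 5: Free switching.} Let $c=0$ and $b=v^*$. By \eqref{eq:closed}, $\Pi(v^*)=\pi^*+L(v^*)=\wb-u^*$, so $\T_{v^*}(0)=\{\pi^*\}\times[u^*,\wb-\pi^*]$. Every anchor equals $v^*$. Merge the ordinary markets of $\mathcal P^\tau$ into one segment $\int_\tau^{\pi}X_t\,dt$, priced at $v^*$. This changes neither the surpluses nor the incentives to enter discount markets. By \eqref{eq:tie}, every optimal price of the merged segment is at least every $\beta_t$, so no outsider gains by entering it. This proves (i).

Finally, $\SP(0)\subseteq\SP(c)$. So (i) supplies the points of $\T(c)\setminus\E$ with $\pi=\pi^*$, and Step~4 supplies the others. This completes the proof of Theorem~\ref{thm:main}.

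\section{Discussions}\label{sec:disc}

\subsection{The Number of Segments}\label{sec:number}

The model of KLLY has $K$ valuations and $n\ge K$ segments, some of which may be empty. Their Definitions 1--3 reject a segmentation if sets of consumers of arbitrarily small positive mass can change segments so that each member gains more than $c$. Taken literally, this lets a set mix valuations and destinations. Any segmentation that passes their test passes ours, so our necessity results apply to their model. The next result transfers sufficiency. It also shows that continuous valuations rarely require a continuum of segments when switching is free.

\begin{proposition}\label{prop:finite}
(i) Suppose that $F$ has $K$ valuations. Every outcome that Theorem~\ref{thm:main} shows to be attainable is attained by at most $K$ segments that pass the test of KLLY.

(ii) For any $F$ and $c=0$, every $(\pi^*,u)$ with $u^*\le u<\wb-\pi^*$ is attained by a strategy-proof segmentation with finitely many segments.
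\end{proposition}

\begin{proof}
See Appendix~\ref{app:finite}.
\end{proof}

The endpoint cannot be added in (ii). For the uniform distribution on $(0,1]$, a finite segmentation has a positive lowest price and so excludes some consumers.

\subsection{The Bottom Edge}\label{sec:edge}

Theorem~\ref{thm:main} suggests that $\SP(c)=\T(c)$ always holds. Three valuations suffice to refute this.

\begin{example}
Let the valuations $1,3,4$ have masses $0.7,\,0.1,\,0.2$, and let $c=1$. Then $(\pi,0)\in\SP(1)$ for $1<\pi\le1.1$, but $(1,0)\in\T(1)\setminus\SP(1)$. In particular, $\SP(1)$ is not closed.
\end{example}

Here $\pi^*=1$, $\Pi(4)=\wb=1.8$, and $L(3)=0.7$, so $(\pi,0)\in\T_4(1)$ for $1\le\pi\le1.1$. Suppose that $(1,0)$ were attained. After discarding a null set, the price $1$ is optimal in every segment, and every segment lives on $\{1,3,4\}$. Since $R(3)<1$, the price $3$ is not optimal in some segment $t$. Consumers with valuation $3$ get no surplus, so by Lemma~\ref{lem:entry} almost all of them must already be in $t$. If the other segments had positive measure, one of them would contain no such consumers and would attract them. Thus $t$ is the whole market and its price is $1$, which contradicts $u=0$.

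The failure is not confined to small examples. Unless $\mathrm P=\mathrm{NP}$, no efficiently checkable condition describes the attainable part of $\E$.

\begin{theorem}\label{thm:hard}
Let $F$ have finite support, and let all data be rational numbers written in binary. Whether $(\pi,u)\in\SP(c)$ is decidable in polynomial time for $(\pi,u)\notin\E$. Deciding whether $(\pi^*,0)\in\SP(c)$ is NP-hard, even when the uniform monopoly price is unique.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

The hardness comes from an indivisibility. A segment that would attract some valuation survives only if it already contains all the consumers it would attract, so it cannot be split into two copies. The proof uses this to force segments of prescribed sizes, which must then be divided into two groups of equal size.

\section{Concluding Remarks}

The protection that free mobility gives consumers does not depend on valuations being discrete. It is sensitive to frictions, however. A small switching cost adds little to profit but can remove a much larger share of consumer surplus, and Theorem~\ref{thm:main} quantifies both effects for every distribution.

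The analysis has two limits. First, we give no general description of $\SP(c)$ on $\E$ for $c>0$. Theorem~\ref{thm:hard} explains why, but leaves room for descriptions for particular distributions. Second, each consumer is small relative to the segment she enters, even when there are infinitely many segments. We have not determined what is attainable with continuous valuations and a fixed number of segments.

\appendix

\section{Proof of Lemma~\ref{lem:fill}}\label{app:fill}

We differentiate a running minimum with respect to a parameter, a device also found in the representation theorem of \citet{BEK}. For $t\in[0,r]$ and $x,y\in J$, let
\[
A(t)=\int_0^t\mu(s)\,ds,\qquad h_t(y)=\frac ty-D_G(y),\qquad M(t,x)=\min\Bigl\{A(t),\inf_{y\in J,\,y\ge x}h_t(y)\Bigr\}.
\]
For $t\in(0,r)$, put $S_t=\{x\in J:h_t(x)=M(t,x)\}$. Thus $x\in S_t$ if and only if
\[
D_G(x)\ge\int_0^t\Bigl(\frac1x-\mu(s)\Bigr)ds
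\quad\text{and}\quad
D_G(x)-D_G(y)\ge t\Bigl(\frac1x-\frac1y\Bigr)\ \text{ for all }y\in J,\ y>x.
\]
The right sides are nondecreasing in $t$, so the sets are nested. They are closed in $J$ because $D_G$ is upper semicontinuous. The first inequality bounds each of them away from zero.

For $x\in J$, let $d_t(x)=1/\min(S_t\cap[x,\infty))$ if this intersection is nonempty, and $d_t(x)=\mu(t)$ otherwise. The function $d_t-\mu(t)$ is nonnegative, bounded, nonincreasing, and left-continuous. It is locally constant off $S_t$, vanishes above $S_t$, and tends to zero at infinity if $a=\infty$. It is therefore the demand of a finite measure $G_t$ on $J$ with $\supp G_t\subseteq S_t$. The family is measurable, because $d_t(x)$ and $\mu(t)$ are monotone in $t$.

Clearly $d_t(x)\le1/x$, with equality on $S_t$. Equality off $S_t$ would require $x=a$ and $\mu(t)=1/a$. But then $A(t)=t/a$, which gives $a\in S_t$.

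We claim that $d_t(x)$ is a supergradient at $t$ of the concave Lipschitz function $M(\cdot,x)$. If $M(t,x)<A(t)$, the infimum defining $M(t,x)$ is attained, because $h_t$ is lower semicontinuous and tends to $0=A(t)$ at infinity when $a=\infty$. Every minimizer lies in $S_t$. There are now two cases.
\begin{itemize}
\item If $S_t\cap[x,\infty)$ is empty, then $M(t,x)=A(t)$. The concave function $A$ lies above $M(\cdot,x)$ and has supergradient $\mu(t)$ at $t$.
\item Otherwise let $y_0$ be its least element. Then $h_t(y_0)\le A(t)$, and $h_t(y_0)\le h_t(y)$ for all $y\in S_t\cap[x,\infty)$. So $h_t(y_0)=M(t,x)$. The affine function $s\mapsto h_s(y_0)$ lies above $M(\cdot,x)$ and has slope $1/y_0$.
\end{itemize}
This proves the claim. Since $M(0,x)=-D_G(x)$, integration gives
\[
\int_0^tD_{G_s}(x)\,ds=D_G(x)+M(t,x)-A(t).
\]
The hypothesis says that $M(r,x)=A(r)$, so $\int_0^rG_t\,dt=G$. If $a=\infty$, then $A=0$ and $\inf_{y\ge x}h_t(y)\le0$, which gives the last assertion. \qed

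\section{Proof of Lemma~\ref{lem:cap}}\label{app:cap}

\paragraph{The greatest solution.} Since $D$ is left-continuous, for $x>0$ we have $P(z)\ge x$ if and only if $D(x)\ge z$. Hence $P$ is nonincreasing and continuous along increasing sequences. The function $\Delta$ is nonnegative and $1/b$-Lipschitz. It satisfies $\Delta(0)=D(b)$ and vanishes for $t\ge\pi^*$.

For a nonincreasing $p:(0,\infty)\to[0,b]$, let $q_p(t)=\Delta(t)+\int_0^tds/p(s)$ and $\Gamma p=\min\{b,P\circ q_p\}$. The function $q_p$ is nondecreasing, so $\Gamma p$ is nonincreasing. The map $\Gamma$ preserves the pointwise order. Its iterates from the constant $b$ therefore decrease to a limit $\rho$, and $\Gamma\rho=\rho$ by monotone convergence. By induction, any $p$ with $p\le\Gamma p$ lies below every iterate, and so below $\rho$. For $t<\ell$ we have $t/b\le q_\rho(t)\le1$, so $\ell$ is finite.

\paragraph{Upper bound.} Take a segmentation with profit $\pi$ and prices at most $b$. Arrange its revenue in decreasing order of price, and let $p(t)$ be the price at cumulative revenue $t\in(0,\pi)$. Set $p(t)=0$ for $t\ge\pi$.

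Fix $t<\pi$. Select all segments priced above $p(t)$, and a common fraction of each segment priced at $p(t)$, so that the selection has revenue $t$. It contains a mass $\int_0^tds/p(s)$ of buyers, all with valuations of at least $p(t)$. For $y\ge b$, optimality of the prices implies that it contains a mass of at most $t/y$ with valuations of at least $y$. So a mass of at least $D(y)-t/y$ with such valuations lies outside it. Taking the supremum over $y$ gives $D(p(t))\ge q_p(t)$.

Thus $p\le\Gamma p$, so $p\le\rho$ and $\pi\le\ell$. In particular, no such segmentation exists if $\ell<\pi^*$.

\paragraph{Attainment.} Suppose that $\ell\ge\pi^*$. Apply Lemma~\ref{lem:fill} with $a=\infty$, $G=F$, $r=\pi^*$, and $\mu=0$. Let $H_t$ be the restriction of $G_t$ to $[b,\infty)$. Set $H_t=0$ for $t\ge\pi^*$, and on the null set where its first moment is infinite. Write $|H_t|\le1/b$ for its mass. Then $\int_0^\ell H_t\,dt=F|_{[b,\infty)}$, $R_{H_t}\le1$, and $\int_0^t|H_s|\,ds=D(b)-\Delta(t)$ for all $t$. Define
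\[
U_t=H_t+\Bigl(\frac1{\rho(t)}-|H_t|\Bigr)\delta_{\rho(t)},\qquad 0<t<\ell.
\]
This market has mass $1/\rho(t)$, lives on $[\rho(t),\infty)$, and has the same revenue as $H_t$ above $\rho(t)$. It therefore has the stated properties.

It remains to show that the markets add up to $F$. Put $q=q_\rho$. This function is locally absolutely continuous on $[0,\ell)$, with $q'(t)=1/\rho(t)-|H_t|$ almost everywhere. Where $q(t)>D(b)$, we have $\rho(t)=P(q(t))$. Almost everywhere else, $q'=0$. A change of variables gives
\[
\int_0^\ell q'(t)\,\delta_{\rho(t)}\,dt=\int_{D(b)}^{q(\ell-)}\delta_{P(z)}\,dz\le\int_{D(b)}^{1}\delta_{P(z)}\,dz=F|_{(0,b)}.
\]
If a positive mass were left over, we could charge those consumers their valuations in separate markets. Profit would exceed $\ell$, contrary to the upper bound. Hence $\int_0^\ell U_t\,dt=F$ and $\Pi(b)=\ell$. \qed

\section{Proof of Proposition~\ref{prop:finite}}\label{app:finite}

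\paragraph{Part (i).} Let $V$ be the support of $F$, and start from the segmentation of Step~4 or Step~5. After discarding a null set of indices, every market lives on $V$, and $a\in V$. Put $\gamma_t=a$ if $t<\tau$ and $a\in S_t$, and put $\gamma_t=\alpha_t$ otherwise. Then $\gamma_t\in[a,\alpha_t]$ is optimal in segment $t$. Both $p_t$ and $\gamma_t$ are nondecreasing, and either $p_t<a$ or $p_t=\gamma_t$. So the pair $(\min\{p_t,a\},\gamma_t)$ determines $p_t$, and it takes at most
\[
|V\cap(0,a]|+|V\cap[a,\infty)|-1=K
\]
values. Merge the segments with the same pair into a \emph{block}. The members of a block share an optimal price, so the optimal prices of the block are those that are optimal in almost every member. The surpluses are unchanged.

By Steps~4 and~5, no outsider would gain more than $c$ at any optimal price of a block priced at $a$ or above. A block priced below $a$ consists of discount markets and charges its lowest optimal price, so it does not attract consumers from earlier blocks. For a consumer from a later block, \eqref{eq:cases} shows that either $y$ is optimal in this block or its optimal price $\gamma_t$ lies in $[y-c,y]$. The blocks are therefore strategy-proof.

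Now suppose that a set of small positive mass deviates and each member gains more than $c$. Since $V$ is finite, the new price of every block is one of its old optimal prices. So nobody enters a block priced at $a$ or above. No positive mass enters an empty segment either, because the lowest valuation entering with positive mass would get nothing.

Among the blocks that receive positive mass, choose one with the lowest old price. The prices of the receiving blocks cannot fall, so almost nobody leaves the chosen block. Let $v$ be the lowest valuation that enters it with positive mass. Let $q$ be its largest old optimal price not above $v$, which exists because these entrants gain. Entry adds more revenue at $q$ than at any lower price, so the new price is at least $q$. Strategy-proofness and Lemma~\ref{lem:entry} give $q\ge\min\{v,p_s\}-c$ for almost every such entrant, where $s$ is her old block. This is a contradiction.

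\paragraph{Part (ii).} Use the markets $X_t$ of Step~5, for which $a=v^*\in S_t$ and hence $\beta_t\in S_t$. Let $t_i=i\pi^*/(N+1)$ and $\tau\in[0,t_N]$. For each $i\ge1$ with $t_{i-1}<\tau$, merge the markets with $t_{i-1}<t<\min\{t_i,\tau\}$ and charge $\beta_{t_i}$, which is optimal in all of them. Merge the markets with $t>\tau$ and charge $v^*$.

By nesting, a consumer's $\min\{v,p_s\}$ is optimal in every earlier block. By \eqref{eq:tie}, every optimal price of a later block is at least her current price. So the segmentation is strategy-proof. Its consumer surplus is continuous in $\tau$ and equals $u^*$ at $\tau=0$. At $\tau=t_N$ it tends to $\wb-\pi^*$ as $N\to\infty$, by dominated convergence, because the monotone function $\beta$ is continuous almost everywhere. The intermediate value theorem finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

The number $b$ in Lemma~\ref{lem:window} is one of the $K$ valuations. Segments with the same price can be merged, so $\Pi(b)$ is the value of a linear program with at most $K^2$ variables. The first assertion now follows from Theorem~\ref{thm:main}.

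For the second, we reduce from \textsc{Partition}, which is NP-complete \citep{Karp}. Given positive integers $\sigma_1,\dots,\sigma_{m-1}$ with sum $2B$, where $B$ is an integer, it asks whether some subset sums to $B$. Put $\sigma_m=2B$, and note that $m\le3B$. Write $\sigma(I)=\sum_{k\in I}\sigma_k$. Let $c=2$ and $\eta=\kappa/B^3$, where $\kappa>0$ is a sufficiently small rational constant. All constants in $O(\cdot)$ are absolute. We leave masses unnormalized, since scaling them has no effect on the question.

\paragraph{The market.} For $k=1,\dots,m$, let
\[
e_k=8-2k\eta,\qquad x_k=e_k-\eta,\qquad f_k=6-(2k+2)\eta.
\]
Call the $e_k$ and $x_k$ \emph{high} valuations. Let $C_k$ have mass $\sigma_k/e_k$ at $e_k$, mass $\eta^2$ at $x_k$, and enough mass at $f_k$ to make its total mass $\sigma_k/f_k$. For $\eta<1/64$, its only optimal prices are $e_k$ and $f_k$, with revenue $\sigma_k$. The aggregate market is
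\[
\sum_{k=1}^mC_k+\eta^2\delta_{11/2}+\frac B{30}\,\delta_5+\frac B{12}\,\delta_4,
\]
together with enough mass at $3$ to make the total mass $4B/3$.

The price $3$ earns $4B$. Prices above $11/2$ earn less, because the $C_k$ share no optimal price. The prices $11/2$, $5$, and $4$ earn $11B/3$, $7B/2$, and $47B/15$, up to $O(\kappa)$. So $3$ is the unique uniform monopoly price, and $\pi^*=4B$.

Say that a segment \emph{misses} a valuation $v$ if it has no optimal price in $[v-2,v]$. In a segmentation with outcome $(4B,0)$, after discarding a null set, every segment lives on the valuations above, has $3$ as an optimal price, and charges its highest valuation. By Lemma~\ref{lem:entry}, such a segmentation is strategy-proof if and only if
\begin{equation}\label{eq:miss}
\text{a segment that misses $v$ contains almost all consumers with valuation $v$.}
\end{equation}

\paragraph{From a partition to a segmentation.} Suppose that $\sigma(I)=B$ for some $I\subseteq\{1,\dots,m-1\}$. Segment $k$ starts from $C_k$. If $k\in I$, add mass $\sigma_k(1/5-1/f_k)$ at $5$. If $k<m$ and $k\notin I$, add mass $\sigma_k(1/4-1/f_k)$ at $4$. Since $f_k<6$, the supplies suffice, and a mass $O(\kappa)$ remains. Give this remainder, and all of the valuation $11/2$, to segment $m$. Finally, fill each segment $k$ with the valuation $3$ up to total mass $\sigma_k/3$.

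The prices $e_k$, $f_k$, and $3$ are optimal in segment $k$. For $k<m$, so is one of $4$ and $5$. Charging $e_k$ gives the outcome $(4B,0)$. A segment $k<m$ can miss only $x_k$, and segment $m$ can miss only $x_m$ and $11/2$. Hence \eqref{eq:miss} holds.

\paragraph{From a segmentation to a partition.} Suppose that \eqref{eq:miss} holds. Then each valuation is missed by at most one segment. A valuation that is the price of a positive measure of segments is missed by none. By the \emph{size} of a set of segments we mean its total revenue.

Nobody misses $e_1$, because consumers with the top valuation must pay it. So every segment has a high optimal price, and hence charges a high price. The high consumers have total valuation $4B+O(B\eta^2)$, of which the buyers account for $4B$. The high non-buyers thus have mass $O(B\eta^2)$. A segment with revenue $r$ and two high optimal prices contains a mass of at least $r\eta/64$ of high non-buyers. Such segments therefore have total size $O(B\eta)$. The segments priced at some $x_k$ have total size $O(B\eta^2)$.

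Let $\mathcal G_k$ be the set of segments whose only high optimal price is $e_k$. Its size is at most $\sigma_k$, and by the last paragraph the shortfalls add up to $O(B\eta)$. In particular, each $e_k$ is the price of a positive measure of segments, so nobody misses it. Since $e_{j+1}-2=f_j$, every segment in $\mathcal G_j$ with $j<m$ has an optimal price among $f_1,\dots,f_j$.

Let $\mathcal H_k$ be the set of segments with an optimal price among $f_1,\dots,f_{k-1}$. A member with revenue $r$ contains a mass of at least $r(1/6-1/x_m)=r(1/24-O(B\eta))$ of non-buyers with valuations above $f_k$. The total mass of such non-buyers is at most $\sum_{j<k}\sigma_j/24+O(B^2\eta)$. So $\mathcal H_k$ has size at most $\sum_{j<k}\sigma_j+O(B^2\eta)$. It contains $\mathcal G_1,\dots,\mathcal G_{k-1}$, and therefore $\mathcal G_k\setminus\mathcal H_k$ has size $\sigma_k-O(B^2\eta)$.

Every segment in $\mathcal G_k\setminus\mathcal H_k$ misses $x_k$, because $f_k<x_k-2$ and $x_k<e_k$. So this set is a single segment $M_k$, with revenue $r_k=\sigma_k-O(B^2\eta)$.

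The price $11/2$ is not optimal in $M_k$, since that would require a mass of at least $r_k(2/11-1/f_m)>\eta^2$ at $11/2$. At most one $M_k$ misses $11/2$, so all the others have $4$ or $5$ as an optimal price. Let $I_5$ index the $M_k$ in which $5$ is optimal, and let $I_4$ index the remaining ones in which $4$ is optimal. Since no $\sigma_k$ exceeds $2B$,
\[
\sigma(I_5)+\sigma(I_4)\ge2B.
\]
For $k\in I_5$, the segment $M_k$ has mass at least $r_k(1/5-1/f_m)$ on $\{5,11/2\}$. For $k\in I_4$, it has mass at least $r_k(1/4-1/f_m)$ on $\{4,5,11/2\}$. Comparing with the supplies, and using $B^3\eta=\kappa$, we get
\[
\frac{\sigma(I_5)}{30}\le\frac B{30}+O(\kappa),\qquad
\frac{\sigma(I_5)}{30}+\frac{\sigma(I_4)}{12}\le\frac{7B}{60}+O(\kappa).
\]
For small $\kappa$, integrality gives $\sigma(I_5)\le B$ and $2\sigma(I_5)+5\sigma(I_4)\le7B$. Then
\[
3\sigma(I_5)=5\bigl(\sigma(I_5)+\sigma(I_4)\bigr)-\bigl(2\sigma(I_5)+5\sigma(I_4)\bigr)\ge3B.
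\]
So $\sigma(I_5)=B$. In particular $m\notin I_5$, and $I_5$ solves the \textsc{Partition} instance. \qed

\end{document}
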